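\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cb}{\mathcal{B}}

\title{Crepant resolutions of toric degenerations of the moduli of rank $2$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the toric degenerations of the moduli space of rank $2$ bundles attached to trivalent graphs have a projective crepant resolution. There are such degenerations in every genus, but from genus $7$ on none has a small resolution. This disproves a conjecture of Belmans, Galkin, and Mukhopadhyay.
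\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a connected trivalent graph with first Betti number $g\geq 2$, possibly with loops and multiple edges, and let $c:V(\Gamma)\to\{\pm1\}$ be a coloring of its vertices. The coloring is \emph{even} if $\prod_v c(v)=1$, and \emph{odd} otherwise. These data determine a Gorenstein Fano toric variety $X(\Gamma,c)$ of dimension $3g-3$. By work of Manon \cite{Manon}, it is a degeneration of the moduli spaces of semistable rank $2$ bundles on curves of genus $g$ with a fixed determinant of the same parity as $c$. Its moment polytope also appears in symplectic geometry, in phylogenetics, and in the theory of indigenous bundles \cite{JW}, \cite{Buc}, \cite{LO}.

Belmans, Galkin, and Mukhopadhyay conjectured that $X(\Gamma,c)$ has a small resolution whenever $\Gamma$ is maximally edge-connected \cite[Conjecture A.10]{BGM}. As in their paper, all resolutions here are toric. Our main result shows that the conjecture fails for all but finitely many graphs.

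\begin{theorem}\label{thm-small}
The variety $X(\Gamma,c)$ has a projective small resolution if and only if
\begin{enumerate}
\item $\Gamma$ is the theta graph, $K_4$, or $K_{3,3}$, or
\item $c$ is odd and $\Gamma$ is the necklace, the triangular prism, or the Wagner graph.
\end{enumerate}
In every other case it has no small resolution at all, except possibly when $c$ is odd and $\Gamma$ is the cube or the Petersen graph. In particular there is no small resolution if $g\geq 7$, or if $c$ is even and $g\geq5$.
\end{theorem}

Here the \emph{necklace} is the bridgeless graph made of two double edges joined by two further edges, and the \emph{Wagner graph} is an octagon together with its four long diagonals.

The picture changes if we ask only for a crepant resolution. The \emph{blocks} of $\Gamma$ are the components which remain when all bridges are deleted, and the \emph{legs} of a block are the bridges which meet it. A \emph{circuit} of a block $B$ is either a cycle in $B$, or a path which enters $B$ along one leg and leaves along another. We call $\Gamma$ \emph{intersecting} if any two circuits of the same block share a vertex. Theorem \ref{thm-small} is deduced from the following classification.

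\begin{theorem}\label{thm-crepant}
The variety $X(\Gamma,c)$ has a projective crepant resolution if and only if
\begin{enumerate}
\item $\Gamma$ is intersecting, or
\item $c$ is odd and $\Gamma$ is the necklace, the triangular prism, or the Wagner graph.
\end{enumerate}
In every other case it has no crepant resolution at all, except possibly when $c$ is odd and $\Gamma$ is the cube or the Petersen graph.
\end{theorem}

The blocks of intersecting graphs are listed in Remark \ref{rem-blocks}. A trivalent tree with a loop at each leaf is intersecting, so in every genus and for both parities some $X(\Gamma,c)$ has a projective crepant resolution.

Small toric degenerations entered mirror symmetry through work of Batyrev \cite{Batyrev}, and a small resolution of the special fiber is a hypothesis in the computation of disk potentials by Nishinou, Nohara, and Ueda \cite{NNU}. The mirror theorems of \cite{BGM} avoid this hypothesis, and are not affected by our results. Buczy\'nska and Wi\'sniewski \cite{BW} proved that the analogous varieties for trivalent trees always have small resolutions. For graphs, \cite[Appendix A]{BGM} shows that $X(\Gamma,c)$ is terminal when $\Gamma$ has no bridge, and gives examples of low genus with and without small resolutions.

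Both directions of Theorem \ref{thm-crepant} rest on Proposition \ref{prop-torsion}, which computes the index of a set of ray generators by counting the unbalanced components of a graph. Balance is the standard notion from signed graphs \cite{Zaslavsky}, and the resulting obstruction is a relative of the odd cycle condition for edge polytopes \cite{OH}. The simplest counterexample can be checked directly.

\begin{example}
Let $\Gamma$ be the triangular prism, which is $3$-edge-connected, and let $c\equiv1$. Let $e_1,e_2,e_3$ be the edges joining the two triangles. In the notation of Section \ref{sec-variety}, the fan polytope has a face whose lattice points are the twelve vectors $e_i\pm(f+h)$, where $f,h$ are the triangle edges at an end of $e_i$. The vector $e_1+e_2+e_3$ belongs to the lattice and to the cone over this face. But the three vectors $f+h$ of a triangle are linearly independent. Hence an integer combination of the twelve vectors which vanishes on the triangles is even on each $e_i$, and the face has no unimodular triangulation.
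\end{example}

\section{The toric variety $X(\Gamma,c)$}\label{sec-variety}

We follow the construction in \cite[Section 2]{BGM}, with colorings written multiplicatively. Let $E$ be the edge set of $\Gamma$; we identify edges with the standard basis of $\Zz^E$. To a vertex $v$ we attach a copy of $\Rr^3$ with coordinates indexed by the three half-edges at $v$. For a function $z$ on edges or half-edges, $z_v\in\Rr^3$ denotes its restriction to these half-edges.

Let $\Sigma_v\subset\{\pm1\}^3$ consist of the four sign vectors whose coordinates have product $c(v)$, and let $T_v$ be the tetrahedron they span. Distinct elements of $\Sigma_v$ have inner product $-1$, so the barycentric coordinates of $z\in T_v$ are the numbers $\frac14(1+\langle\sigma,z\rangle)$, $\sigma\in\Sigma_v$. The elements of $\Sigma_v$ sum to zero, and any three form a basis of
\[
L_v=\{y\in\Zz^3\mid y_1\equiv y_2\equiv y_3 \bmod 2\}.
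\]
Adding the coordinates on the two halves of each edge gives a map $\bigoplus_vL_v\to\Zz^E$. Its image $N$ consists of the vectors whose odd coordinates form an edge cut of $\Gamma$, possibly empty. Set $I=\bigsqcup_v\Sigma_v$, and let $n_\sigma\in N$ be the image of $\sigma\in I$.

\begin{definition}
Let $P$ be the convex hull of the vectors $n_\sigma$. The variety $X(\Gamma,c)$ is the toric variety of the face fan of $P$ in the lattice $N$.
\end{definition}

The polar dual of $P$ is
\[
\Delta=\{s\in\Rr^E\mid\langle n_\sigma,s\rangle\geq-1\text{ for all }\sigma\}=\{s\in\Rr^E\mid s_v\in T_v\text{ for all }v\}.
\]
For $s\in\Delta$ let $S(s)=\{\sigma\in I\mid\langle n_\sigma,s\rangle=-1\}$, and let $\tau(s)$ be the cone generated by the $n_\sigma$ with $\sigma\in S(s)$. Every cone of the fan has this form. Let $F(s)$ be the subgraph formed by the edges with $|s_e|<1$. A point of $T_v$ with two coordinates in $\{\pm1\}$ is a vertex of $T_v$, so $F(s)$ has no vertex of degree $1$.

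The next lemma is close to results in \cite{LO} and \cite[Appendix A]{BGM}. We include a proof.

\begin{lemma}\label{lem-points}
The polytope $P$ is reflexive. Its nonzero lattice points are the $n_\sigma$ and the vectors $\pm b$, where $b$ is a bridge.
\end{lemma}

\begin{proof}
Let $s$ be a vertex of $\Delta$. At each vertex $v$ of $F(s)$, the smallest face of $T_v$ containing $s_v$ imposes at most one equation on the coordinates in $F(s)$. These equations determine $s$, so $F(s)$ has no more edges than vertices. It is therefore a union of disjoint cycles, the equations have the form $s_f=\pm s_h$, and $s$ vanishes on $F(s)$. Thus $s\in\Zz^E$, which is contained in the dual lattice of $N$.

For a bridge $b$, each of $\pm b$ lies in $N$ and is the average of two of the $n_\sigma$. Conversely, let $0\neq y\in P\cap N$. If $\Gamma$ is the theta graph then $y\in\{\pm1\}^3$, so $y$ is some $n_\sigma$. Assume $\Gamma$ is not the theta graph. The coordinate of $y$ on a loop is even, and if it is $\pm2$ then $y$ is some $n_\sigma$. So we may assume $y_e=\epsilon\in\{\pm1\}$ for an edge $e$ which is not a loop. Then $y$ is a convex combination of the $n_\sigma$ with $e$-coordinate $\epsilon$, that is,
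\[
y=\epsilon e+\alpha m+\alpha'm',\qquad|\alpha|+|\alpha'|\leq1,
\]
where $m=f\pm h$ and $m'=f'\pm h'$ are formed from the other edges at the two ends of $e$. If $m\neq0$, some edge occurs in $m$ but not in $m'$, and its coordinate forces $\alpha\in\Zz$. The same holds for $\alpha'$. So either $y$ is some $n_\sigma$, or $y=\epsilon e$. In the second case $\{e\}$ is a cut.
\end{proof}

A crepant resolution of $X(\Gamma,c)$ is a smooth refinement of the fan whose rays are generated by lattice points of $P$. A small resolution is a smooth refinement with no new rays.

\begin{proposition}\label{prop-small}
If $\Gamma$ has a bridge, then $X(\Gamma,c)$ has no small resolution. If $\Gamma$ has no bridge, then every crepant resolution is small.
\end{proposition}

\begin{proof}
A unimodular simplex contains no lattice points but its vertices, so a crepant resolution has a ray through every nonzero lattice point of $P$. If $b$ is a bridge with endpoint $v$, then $c(v)b$ is the midpoint of two distinct vectors $n_\sigma$, and so is not a vertex of $P$. If there is no bridge then there is no loop. In this case the $n_\sigma$ all have the same Euclidean length, so they are all vertices.
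\end{proof}

\section{The Polytopes}\label{sec-polytopes}

In this section we compute the torsion in the quotient of $N$ by a set of lattice points of $P$. We then use it to find faces of $P$ which have no unimodular triangulation.

\subsection{Unbalanced components}

Let $S\subset I$ omit at least one element of each $\Sigma_v$, and let $\cb$ be a set of bridges. We write $\langle S,\cb\rangle\subset N$ for the subgroup generated by $\cb$ and the $n_\sigma$ with $\sigma\in S$. We drop $\cb$ from the notation when it is empty.

A half-edge at $v$ is \emph{frozen} if all elements of $\Sigma_v\setminus S$ have the same coordinate there. The number of frozen half-edges at $v$ is $0,0,1,3$ when $|S\cap\Sigma_v|$ is $0,1,2,3$, respectively.

\begin{definition}
The graph $\Gamma_{S,\cb}$ is obtained from $\Gamma$ by detaching every frozen half-edge from its vertex, cutting every bridge in $\cb$ at its midpoint, and discarding isolated vertices. Each loose end becomes a new vertex of degree $1$.
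\end{definition}

For example, if $s\in\Delta$ then $\Gamma_{S(s)}$ consists of $F(s)$ and some isolated edges.

Call a real function $\xi$ on half-edges \emph{alternating} if it takes opposite values on the two halves of each edge not in $\cb$. Consider the equations
\begin{equation}\label{eq-link}
\langle\sigma-\sigma',\xi_v\rangle=0,\qquad \sigma\neq\sigma'\in\Sigma_v\setminus S.
\end{equation}
Each has the form $\xi(\zeta)=\pm\xi(\zeta')$ for two unfrozen half-edges at $v$, and every such pair of half-edges occurs. A component of $\Gamma_{S,\cb}$ is \emph{balanced} if it supports a nonzero alternating solution of \eqref{eq-link}. This solution can be scaled to take the values $\pm1$ on the whole component.

A path is balanced. A component which contains a vertex $v$ with $S\cap\Sigma_v=\emptyset$ is unbalanced. If a component is a cycle $Z$, and $\epsilon_v$ is the common coordinate of $\Sigma_v\setminus S$ on the frozen half-edge at $v$, then
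\begin{equation}\label{eq-cycle}
Z\text{ is balanced}\iff\prod_{v\in Z}c(v)\epsilon_v=1.
\end{equation}
Indeed, in passing from the incoming half-edge at $v$ to the incoming half-edge at the next vertex, a solution is multiplied by $c(v)\epsilon_v$.

\begin{proposition}\label{prop-torsion}
The space of linear relations among the generators of $\langle S,\cb\rangle$ has dimension equal to the number of balanced components of $\Gamma_{S,\cb}$. Suppose that cutting the bridges in $\cb$ divides $\Gamma$ into $m$ pieces, and that the $i$-th piece contains $k_i$ unbalanced components. Then the torsion subgroup of $N/\langle S,\cb\rangle$ has order
\[
\prod_{i=1}^m2^{\max(k_i-1,\,0)}.
\]
\end{proposition}

\begin{proof}
Let $R\subset\bigoplus_vL_v$ be the preimage of the subgroup of $N$ generated by $\cb$. It consists of the integral alternating functions whose parity is constant on each piece. Let $Q$ be the direct sum of the quotients of the $L_v$ by the subgroups generated by $S\cap\Sigma_v$, and let $\phi:R\to Q$ be the natural map. The cokernel of $\phi$ is $N/\langle S,\cb\rangle$, and its kernel is the group of relations among the generators.

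The group $Q$ is free, and its dual is generated by the functionals $\frac14\langle\sigma-\sigma',-\rangle$ with $\sigma,\sigma'\in\Sigma_v\setminus S$. So $\ker\phi_\Rr$ is the space of alternating solutions of \eqref{eq-link}, which proves the first statement.

The torsion subgroup is $A/(R+\ker\phi_\Rr)$, where $A=\phi_\Rr^{-1}(Q)$. The group $A$ consists of the alternating functions which satisfy the equations $\xi(\zeta)=\pm\xi(\zeta')$ modulo $2\Zz$. On one component such a function is determined modulo $2\Zz$ by a single value $t$. If the component is balanced then $t$ is arbitrary. Otherwise the equations reduce to $t\equiv-t$, that is, $t\in\Zz$. The quotient of $A$ by $\ker\phi_\Rr$ and the even functions is therefore $\bigoplus_i(\Zz/2)^{k_i}$. The image of $R$ in this group is generated by the diagonal elements $(1,\dots,1)$ of the summands.
\end{proof}

\subsection{An obstruction}

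\begin{lemma}\label{lem-obstruction}
Let $F\subset\Gamma$ be a subgraph with $k$ components in which every vertex has degree at least $2$. Assume that either $F$ has a vertex of degree $3$, or $(-1)^k=\prod_vc(v)$. If two components of $F$ meet the same block, then $X(\Gamma,c)$ has no crepant resolution.
\end{lemma}

\begin{proof}
Contract each component of $F$ to a point. We look for signs $s_e$ on the edges outside $F$ such that the product over the half-edges is $c(v)$ at each vertex $v\notin F$, and is $-\prod_{v\in Z}c(v)$ at each component $Z$ which is a cycle. In a connected graph, prescribed products at all vertices can be realized exactly when they multiply to $1$, as one sees by working inward from the leaves of a spanning tree. If $F$ has a vertex of degree $3$, then one of the products is left free. Otherwise they multiply to $(-1)^k\prod_vc(v)=1$. So the signs exist.

Set $s_e=0$ on $F$. Then $s\in\Delta$ and $F(s)=F$. Every component of $F$ is unbalanced for $S(s)$, either by \eqref{eq-cycle} or because it contains a vertex with $s_v=0$. Let $\cb$ be the set of bridges outside $F$. By Lemma \ref{lem-points}, the lattice points of $P$ in $\tau(s)$ generate $\langle S(s),\cb\rangle$. Two unbalanced components lie in the same piece, so this subgroup is not saturated, by Proposition \ref{prop-torsion}. A crepant resolution would contain a smooth cone in $\tau(s)$ of the same dimension as $\tau(s)$, and its generators would be a basis of the saturation. This is impossible.
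\end{proof}

For a cycle $Z$ of length $\ell$, let $\Gamma-Z$ be the graph obtained by deleting its vertices. This removes at most $2\ell$ edges. Since $\Gamma$ has $2g-2$ vertices and $3g-3$ edges,
\begin{equation}\label{eq-betti}
b_1(\Gamma-Z)\geq g-\ell.
\end{equation}
This also holds when $\Gamma-Z$ is empty, since then $\ell=2g-2\geq g$.

\begin{proposition}\label{prop-necessary}
Suppose that $X(\Gamma,c)$ has a crepant resolution and $\Gamma$ is not intersecting. Then $c$ is odd, and $\Gamma$ is the necklace, the triangular prism, the Wagner graph, the cube, or the Petersen graph.
\end{proposition}

\begin{proof}
Let $Z_1,Z_2$ be disjoint circuits of a block $B$. First suppose that $\Gamma$ has a bridge, so that $B$ has a leg. Let $F$ consist of $Z_1$, $Z_2$, and all edges which are neither in $B$ nor legs of $B$. Every vertex of $F$ has degree at least $2$, and $Z_1,Z_2$ lie in different components. If $F$ has no vertex of degree $3$, then it is a union of disjoint cycles, at least one of which lies outside $B$. We delete that cycle if the parity requires it. Lemma \ref{lem-obstruction} now gives a contradiction.

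So $\Gamma$ has no bridge. Taking $F=Z_1\cup Z_2$ shows that $c$ is odd. Suppose $b_1(\Gamma-Z)\geq2$ for some cycle $Z$. Then $\Gamma-Z$ contains either two disjoint cycles, or a subgraph of minimum degree at least $2$ with a vertex of degree $3$. Adding $Z$ gives a subgraph to which Lemma \ref{lem-obstruction} applies. Hence, by \eqref{eq-betti}, every cycle has length at least $\ell=g-1$.

It follows that $Z_1$ and $Z_2$ have length $\ell\geq2$, contain all vertices, and are joined by a perfect matching. Adjacent vertices of $Z_1$ are matched with vertices at distance at least $\ell-3$ along $Z_2$. This is impossible for $\ell\geq7$. For $\ell=6$ it would match both neighbors of a vertex with the same vertex. For $\ell=5$ it gives the Petersen graph. For $\ell=4$ the matching either respects the cyclic order up to reversal or does not, giving the cube or the Wagner graph. The cases $\ell=3$ and $\ell=2$ are the prism and the necklace.
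\end{proof}

In each of these five graphs, two disjoint cycles $Z,Z'$ have length $g-1$ and are joined by a perfect matching. We call the edges of the matching the \emph{rungs} of $Z$, and write $e(v)$ for the rung at $v$.

\begin{lemma}\label{lem-bridgeless}
The intersecting graphs with no bridge are the theta graph, $K_4$, and $K_{3,3}$.
\end{lemma}

\begin{proof}
These three graphs do not have two disjoint cycles. Conversely, if $\Gamma$ does not have two disjoint cycles, then its girth $\ell$ is at least $g$ by \eqref{eq-betti}. For $g=2,3,4$ this leaves only the graphs listed. If $g\geq5$, then the vertices of a shortest cycle have distinct neighbors off the cycle, so $2\ell\leq2g-2$, a contradiction.
\end{proof}

\begin{remark}\label{rem-blocks}
A block with four or more legs has two disjoint circuits, by Menger's theorem. With three legs we may join the legs at a new vertex, with two we may fuse them into an edge, and with one we may erase the leg and its vertex. So a graph with a bridge is intersecting exactly when each block, taken with its legs, is a loop with one leg, or comes from a graph in Lemma \ref{lem-bridgeless} by removing a vertex, cutting an edge, or attaching a leg to the middle of an edge.
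\end{remark}

\section{The resolutions of $X(\Gamma,c)$}\label{sec-resolutions}

It remains to treat the graphs allowed by Proposition \ref{prop-necessary}. We will use the fact that two subgraphs of $\Gamma$ of minimum degree at least $2$ which share a vertex also share an edge.

\subsection{Intersecting graphs}

We use a pulling triangulation, and the height one criterion familiar from compressed polytopes \cite{Stanley}, \cite{Sullivant}.

\begin{proposition}\label{prop-intersecting}
If $\Gamma$ is intersecting, then $X(\Gamma,c)$ has a projective crepant resolution.
\end{proposition}

\begin{proof}
Order the nonzero lattice points of $P$ so that the vectors $\pm b$, for $b$ a bridge, come first. Perform star subdivisions at all of the points in this order. Star subdivisions give projective morphisms \cite[Section 11.1]{CLS}, so we need only show that the result is smooth.

Let $\tau=\tau(s)$ be a nonzero cone, let $n$ be the first of our points in $\tau$, and let $\tau'=\tau(s')$ be a facet of $\tau$ which does not contain $n$. The \emph{height} of $n$ over $\tau'$ is the divisibility of its image in $N/(N\cap\Rr\tau')$. Suppose this height is always $1$. Then $n$ is the only lattice point of $P$ in $\Rr_{\geq0}n+\tau'$ outside $\tau'$. So the maximal cones of the subdivision of $\tau$ are joins of $n$ with cones subdividing such facets $\tau'$, and they are smooth by induction on dimension.

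Put $S'=S(s')$. The height is the order of the torsion of $N/(\langle S'\rangle+\Zz n)$ divided by the order of the torsion of $N/\langle S'\rangle$.

First suppose $n=\pm b$ for a bridge $b$. Cutting $b$ splits one component of $\Gamma_{S'}$ in two. Since $n\notin\Rr\tau'$, no new relation appears, so the number of balanced components does not change. Both halves of a balanced component would be balanced. Hence the component and both of its halves are unbalanced. If $\Gamma_{S'}$ has $k$ unbalanced components, the two pieces therefore have $k_1,k_2\geq1$ with $k_1+k_2=k+1$. By Proposition \ref{prop-torsion} both torsion groups have order $2^{k-1}$.

Now suppose that $\tau$ contains none of the vectors $\pm b$, so that $F(s)$ contains every bridge. Write $n=n_\sigma$ with $\sigma\in S(s)$, and put $S=S'\cup\{\sigma\}\subset S(s)$. By Proposition \ref{prop-torsion} it is enough to show that $\Gamma_S$ has at most one unbalanced component.

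Apart from isolated edges, $\Gamma_S$ is obtained from $F(s')$ by splitting at most one vertex in two. Since $F(s')$ has no vertex of degree $1$, a component of $\Gamma_S$ which is a tree has only two leaves. It is then a path, and so is balanced. Thus every unbalanced component contains a cycle. If $\Gamma$ has no bridge, then any two cycles share an edge and we are done.

Otherwise, let $B$ be a block. Walk into $B$ along a leg, staying in $F(s)$ and never backtracking, until the walk meets itself or leaves $B$. This shows that the component of $F(s)$ containing the leg contains a circuit of $B$. Because $\Gamma$ is intersecting, all legs of $B$ lie in one component of $F(s)$, and this component meets every cycle in $B$. It follows that a single component of $F(s)$ contains all bridges and shares an edge with every cycle of $\Gamma$. No half-edge of $F(s)$ is frozen for $S$, so all cycles of $\Gamma_S$ lie in one component.
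\end{proof}

\subsection{The three exceptional graphs}

\begin{proposition}\label{prop-exceptional}
If $c$ is odd and $\Gamma$ is the necklace, the triangular prism, or the Wagner graph, then $X(\Gamma,c)$ has a projective small resolution.
\end{proposition}

\begin{proof}
Choose positive weights $w_e$ with sum less than $1$, each of which exceeds the sum of all the others which are no heavier. We arrange that whenever two cycles are disjoint, each contains an edge heavier than all of their rungs. The necklace and the prism have only one pair of disjoint cycles, so this is possible. In the Wagner graph we make the four diagonals heaviest: each $4$-cycle contains two diagonals, and its rungs lie on the octagon.

Let $\theta$ be an alternating function with $|\theta|=w_e$ on the halves of $e$, and set
\[
\Delta_\theta=\{s\in\Rr^E\mid s_v+\tfrac12\theta_v\in T_v\text{ for all }v\}.
\]
We scale the weights to be so small that the normal fan of $\Delta_\theta$ refines that of $\Delta$. Its rays are generated by vectors $n_\sigma$. Fix a vertex $s$ of $\Delta_\theta$, put $z=s+\frac12\theta$, and let $S$ consist of the $\sigma\in\Sigma_v$ with $\langle\sigma,z_v\rangle=-1$, for all $v$. The normal cone at $s$ is generated by the $n_\sigma$ with $\sigma\in S$. By Proposition \ref{prop-torsion} it is smooth if $\Gamma_S$ is connected and unbalanced.

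The values of $z$ on the two halves of $e$ differ by $w_e$, and $z=\pm1$ on frozen half-edges. For any ordering of the coordinates of $z_v$ and any sign $\epsilon$ we have
\begin{equation}\label{eq-tetra}
|z_1-c(v)\epsilon z_2|\leq1-\epsilon z_3,
\end{equation}
since this holds at the vertices of $T_v$.

\emph{No component is balanced.} Let $\xi$ be a solution of \eqref{eq-link} with values $\pm1$ on a component $K$ and $0$ elsewhere. As $z_v$ is in the convex hull of $\Sigma_v\setminus S$, each $\langle\xi_v,z_v\rangle$ is an integer. Their sum is $\sum_{e\in K}\pm w_e$, which is nonzero and less than $1$ in absolute value. This is a contradiction.

\emph{No component is a tree.} Put $d=1-|z|$. By \eqref{eq-tetra}, the three values of $d$ at a vertex satisfy the triangle inequalities. Let $e$ be the heaviest edge of a tree component, with halves $\zeta,\zeta'$. Working inward from the leaves, where $d=0$, we find that $d(\zeta)+d(\zeta')$ is at most the total weight of the other edges of the tree. So it is less than $w_e$. Then $z(\zeta)$ and $z(\zeta')$ have the same sign, and $w_e=|d(\zeta)-d(\zeta')|<w_e$, which is absurd.

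\emph{There is only one component.} Two components would contain disjoint cycles $Z,Z'$. Each rung $e$ would then have a frozen half, on which $z$ equals some sign $\epsilon_e$. Thus $1-\epsilon_ez\leq w_e$ on both halves of $e$. Since $c$ is odd, one of the two cycles, say $Z$, satisfies $\prod_{v\in Z}c(v)\epsilon_{e(v)}=1$. As in \eqref{eq-cycle}, there is an alternating function $\xi$, equal to $\pm1$ on $Z$ and $0$ elsewhere, whose two nonzero values at $v\in Z$ have product $-c(v)\epsilon_{e(v)}$. By \eqref{eq-tetra}, $|\langle\xi_v,z_v\rangle|\leq w_{e(v)}$. Summing over $Z$ gives
\[
\Big|\sum_{f\in Z}\pm w_f\Big|\leq\sum_{v\in Z}w_{e(v)}.
\]
The heaviest edge which appears here lies in $Z$, and it outweighs all the others together. This is a contradiction.
\end{proof}

\subsection{The cube and the Petersen graph}

Let $\Gamma$ be the cube or the Petersen graph, and let $c$ be odd. Every cycle of length $g-1$ is disjoint from another one; we call these cycles \emph{short}. We write $(v,e)$ for the half of $e$ at $v$. We first show that a projective resolution gives a solution to a system of inequalities, and then that the system has no solution. Put $t^+=\max(t,0)$.

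\begin{lemma}\label{lem-loads}
If $X(\Gamma,c)$ has a projective crepant resolution, then there are real numbers $\lambda(v,e)$ and signs $\chi(v)$ with the following properties.
\begin{enumerate}
\item For each edge $e=vv'$, the weight $w_e=\frac12(\lambda(v,e)+\lambda(v',e))$ is nonnegative.
\item If $\chi(v)=1$, then $\lambda(v,e)\leq0$ for some edge $e$ at $v$.
\item Let $Z$ be a short cycle, with arbitrary signs $\delta_f$ on its edges. Call $v\in Z$ \emph{loaded} if the two signs at $v$ have product $\chi(v)$. Then
\[
\Big|\sum_{f\in Z}\delta_fw_f\Big|>\sum_{v\text{ loaded}}\lambda(v,e(v))^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a strictly convex piecewise-linear function on the fan of the resolution. The $n_\sigma$ are distinct and generate its rays, so we may take the values $\eta_\sigma=\psi(n_\sigma)$ to be generic. For $\sigma\in\Sigma_v$ write $\eta_\sigma=\rho_v+\langle\sigma,\mu_v\rangle$, where $\rho_v\in\Rr$ and $\mu$ is a function on half-edges. For an edge $e=vv'$ and a sign $\epsilon$, put
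\[
\theta(v,e)=\mu(v,e)-\mu(v',e),\qquad\beta(v,e,\epsilon)=\rho_v-\rho_{v'}+\epsilon\,\theta(v,e).
\]
Thus $2\beta(v,e,\epsilon)$ is the sum of $\eta$ over the two elements of $\Sigma_v$ with $e$-coordinate $\epsilon$, minus the same sum for $\Sigma_{v'}$.

Let $Z$ be a short cycle, and let $\omega$ be an alternating function on the half-edges of $Z$ with values $\pm1$. For $v\in Z$ let $\sigma_v^\pm\in\Sigma_v$ agree with $\pm\omega$ on the two half-edges of $Z$. These two vectors have the same coordinate $\epsilon_v$ on the rung. Put $\beta_v=\beta(v,e(v),\epsilon_v)$ and
\[
D=\frac12\sum_{v\in Z}\big(\eta_{\sigma_v^+}-\eta_{\sigma_v^-}\big)=\sum_{f\in Z}(\omega\theta)(f),
\]
where we use that $\omega\theta$ has the same value on both halves of $f$. We claim that
\begin{equation}\label{eq-margin}
|D|-\sum_{v\in Z}\beta_v^+>0.
\end{equation}

Suppose not. By genericity the left side is negative and no $\beta_v$ is zero. Let $Z'$ be the cycle disjoint from $Z$, and let $v'\in Z'$ be the other end of $e(v)$. Let $s\in\Delta$ be $0$ on $Z\cup Z'$ and $-\epsilon_v$ on $e(v)$. Then $S(s)$ consists of the pair $\sigma_v^\pm$ at each $v\in Z$, and the pair with rung coordinate $\epsilon_v$ at each $v'$. The differences $n_{\sigma_v^+}-n_{\sigma_v^-}$ are supported on $Z$, and the only relation among them is that their sum is zero. So $Z$ is balanced. Since $c$ is odd, \eqref{eq-cycle} shows that $Z'$ is unbalanced, and the corresponding differences on $Z'$ are linearly independent.

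We choose a linear function $m$ on $\Rr^E$, and call $\eta_\sigma-m(n_\sigma)$ the \emph{slack} of $\sigma\in S(s)$. The values of $m$ on the rungs can be chosen so that the two slacks at $v$ sum to $2\beta_v^+$ and those at $v'$ sum to $2(-\beta_v)^+$. The values on $Z'$ can be chosen so that the two slacks at each $v'$ are equal. The values on $Z$ allow us to prescribe the differences of the slacks at the vertices of $Z$, provided they sum to $2D$. We take the difference at $v$ to be $2\beta_v^+D/\sum_{u\in Z}\beta_u^+$.

All slacks are now nonnegative. The set $S$ on which they vanish contains, for each rung, the pair at $v'$ if $\beta_v>0$, the pair at $v$ if $\beta_v<0$, and nothing else. Since $\psi\geq m$ on $\tau(s)$ and $\psi$ is strictly convex, the $n_\sigma$ with $\sigma\in S$ lie in one cone of the resolution. So $N/\langle S\rangle$ is torsion free. On the other hand, every rung has a frozen half, so $Z$ and $Z'$ lie in different components of $\Gamma_S$. Some $\beta_v$ is positive, so $Z$ has a vertex at which $S$ is empty. Either $Z'$ also has such a vertex, or its component is the unbalanced cycle $Z'$ itself. Both components are therefore unbalanced, contrary to Proposition \ref{prop-torsion}. This proves \eqref{eq-margin}.

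After scaling, the left side of \eqref{eq-margin} is at least $1$ for all $Z$ and $\omega$. Among all $\eta\in\Rr^I$ with this property, convex or not, choose one which minimizes $\sum|\beta(v,e,\epsilon)|$. A minimum exists, because the conditions are closed and depend only on the numbers $\beta(v,e,\epsilon)$, which range over a linear space. Write $\theta(v,e)=\kappa(v,e)w_e$, where $w_e\geq0$ and $\kappa$ is alternating with values $\pm1$. Define
\[
\lambda(v,e)=\beta(v,e,\kappa(v,e))=\rho_v-\rho_{v'}+w_e,\qquad\chi(v)=c(v)\prod_{e\ni v}\kappa(v,e).
\]
Property (1) is clear. For (3), take $\omega=\delta\kappa$ in \eqref{eq-margin}. A vertex $v$ is then loaded exactly when $\epsilon_v=\kappa(v,e(v))$.

For (2), suppose that $\chi(v)=1$ and all three $\lambda(v,e)$ are positive. Then $\sigma=\kappa_v$ lies in $\Sigma_v$. Lower $\eta_\sigma$ by a small amount $2\varepsilon$. The three positive numbers $\beta(v,e,\kappa(v,e))$ drop by $\varepsilon$, their negatives at the other ends of the edges stay negative, and no other $\beta$ changes. A sum $D$ changes only if $\sigma=\sigma_v^\pm$. In that case it changes by $\varepsilon$, while $\beta_v^+$ drops by $\varepsilon$. So the left side of \eqref{eq-margin} never decreases, and we have contradicted minimality.
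\end{proof}

\begin{proposition}\label{prop-cube}
If $c$ is odd and $\Gamma$ is the cube or the Petersen graph, then $X(\Gamma,c)$ has no projective crepant resolution.
\end{proposition}

\begin{proof}
Suppose $\lambda$ and $\chi$ are as in Lemma \ref{lem-loads}. Some weight is positive by (3), so we can scale to make the largest value of $\lambda$ equal to $1$. Then every weight is at most $1$, and
\begin{equation}\label{eq-other}
\lambda(v,e)\geq2w_e-1
\end{equation}
for every half-edge. We will use the following consequence of (3).
\begin{itemize}
\item[($*$)] If $v$ is loaded, then reversing the sign of an edge of $Z$ which avoids $v$ and has weight at most $\lambda(v,e(v))$ does not change the sign of $\sum\delta_fw_f$.
\end{itemize}
From now on we use the same letter for an edge and its weight.

Fix a half-edge with $\lambda(v,e)=1$, and let $f=vu$ and $h=vy$ be the other edges at $v$. Let $Z$ be a short cycle through $f$ and $h$, and let $W$ be the total weight of its remaining edges. By (3) and ($*$) we have $|f+\chi(v)h|>1+W$. So $\chi(v)=1$, and
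\[
t:=f+h-1>W.
\]
Any other vertex $x$ of $Z$ can be loaded together with $v$. This gives $\lambda(x,e(x))<t+W<2t$. By \eqref{eq-other}, \emph{every rung of $Z$ other than $e$ has weight less than $t+\frac12$.}

Put $\alpha=\lambda(u,f)$ and $\gamma=\lambda(y,h)$. By (2), one of $\lambda(v,f)$ and $\lambda(v,h)$ is at most $0$, and the other is at most $1$. After exchanging $u$ and $y$ if necessary, we get
\begin{equation}\label{eq-alpha}
\alpha+\gamma\geq1+2t,\qquad\alpha\geq t+\tfrac12.
\end{equation}
As $\alpha\leq1$, we have $t\leq\frac12$, and so $\alpha\geq2t$.

\emph{The Petersen graph.} There are two pentagons through $f$ and $h$, say $v\,u\,x_1\,x_2\,y$ and $v\,u\,x_3\,x_4\,y$. The vertices $x_1$ and $x_4$ have a common neighbor $x_5$. Consider the pentagon $u\,x_3\,x_4\,x_5\,x_1$, whose rung at $u$ is $f$, and load $u$. The edges $x_4x_5$ and $x_5x_1$ are rungs of the first two pentagons, so their weights are less than $\alpha$. By ($*$) we may average over their signs. We find that a signed sum of the weights of $ux_3$, $x_3x_4$, $ux_1$ exceeds $\alpha$. But these three edges have total weight less than $2t\leq\alpha$, a contradiction.

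\emph{The cube.} Let $Z$ be the face $v\,u\,x\,y$, and let $v'u'x'y'$ be the opposite face, with $e=vv'$. Name the edges
\[
b=ux,\quad a=xy,\quad b'=u'x',\quad a'=x'y',\quad p=uu',\quad q=xx',\quad r=yy'.
\]
We know that $a+b<t$ and $p,q,r<t+\frac12\leq\alpha$. We use two more faces:
\begin{itemize}
\item $U=u\,x\,x'u'$ has edges $b,p$ and rung $f$ at $u$, and edges $q,b'$ and rung $a'$ at $x'$;
\item $Y=y\,x\,x'y'$ has edges $a,r$ and rung $h$ at $y$, edges $a,q$ and rung $b$ at $x$, and edges $q,a'$ and rung $b'$ at $x'$.
\end{itemize}
When two opposite corners of a face are loaded, we may reverse both signs at one of them. So we can always make their contributions to the signed sum oppose each other.

Put $A=|b+\chi(u)p|$. Loading $u$ in $U$ and applying ($*$) to $q$ gives $|A-b'|>\alpha+q$. There are two cases.

\emph{Case 1: $b'>\alpha+q+A$.} Load $y$ and $x'$ in $Y$. By \eqref{eq-other} and \eqref{eq-alpha},
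\[
\max(a+r,\,a'+q)>\gamma+2b'-1>\tfrac12+3t+2q.
\]
Since $a+r<\frac12+2t$, the maximum is $a'+q$. In particular $a'>\frac12+q$. Loading $u$ and $x'$ in $U$ gives $b'+q>\alpha+2a'-1$. Adding this to $a'+q>\gamma+2b'-1$ yields $a'+b'<1+2q$. But $a'$ and $b'$ both exceed $\frac12+q$, a contradiction.

\emph{Case 2: $A>\alpha+q+b'$.} Since $b,p<\alpha$, we must have $\chi(u)=1$ and $A=b+p$. Put $t'=b+p-\alpha$, so that $t'>q+b'$. We have $p>\alpha-b>\frac12$, so $\lambda(u,p)>0$ by \eqref{eq-other}. Also $\lambda(u,f)=\alpha>0$. By (2), $\lambda(u,b)\leq0$, and hence $\lambda(x,b)\geq2b$. Load $y$ and $x$ in $Y$. The sign of $a'$ is still free, so
\begin{equation}\label{eq-last}
\max(a',\,r+a+q)>\gamma+2b.
\end{equation}

Next load $v$ and $u$ in $Z$, with the sign of $a$ opposite to that of $f$. This gives $\lambda(u,p)<t+b$, so $p<\frac12(1+t+b)$. Therefore $\alpha+t'<\frac12(1+t+3b)$. Together with \eqref{eq-alpha}, this implies
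\[
t<3b,\qquad\gamma+2b>t'+\tfrac12(1+3t+b).
\]
Loading $u$ and $x'$ in $U$ gives $\lambda(x',a')<t'$, so $a'<\frac12(1+t')<\gamma+2b$. Finally, since $t<3b$,
\[
r+a+q<(t+\tfrac12)+(t-b)+t'<t'+\tfrac12(1+3t+b)<\gamma+2b.
\]
These two bounds contradict \eqref{eq-last}.
\end{proof}

\subsection{The classification}

Propositions \ref{prop-intersecting} and \ref{prop-exceptional} construct the resolutions in Theorem \ref{thm-crepant}. By Proposition \ref{prop-necessary}, the only other candidates for a crepant resolution are the cube and the Petersen graph with an odd coloring, and by Proposition \ref{prop-cube} these have no projective one. This proves Theorem \ref{thm-crepant}. Theorem \ref{thm-small} now follows from Proposition \ref{prop-small} and Lemma \ref{lem-bridgeless}.

Lemma \ref{lem-loads} depends on a convex function, so it says nothing about resolutions which are not projective. We leave these two cases open.

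\begin{question}
Let $c$ be odd and let $\Gamma$ be the cube or the Petersen graph. Does $X(\Gamma,c)$ have a non-projective small resolution?
\end{question}

\end{document}
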